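\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\avg}{avg}


\begin{document}
\title{Random triangle removal via a matrix martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random triangle removal process, uniformly chosen triangles are deleted from the complete graph $K_n$, one at a time, until none is left. Bohman, Frieze and Lubetzky proved that with high probability $n^{3/2+o(1)}$ edges survive. Their proof tracks a family of subgraph counts that grows without bound as the exponent approaches $3/2$, and the later generalizations and sharpenings also rest on such families.

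We give a short proof that tracks only the co-degrees of edges and one matrix per vertex. Freedman's inequality for matrices shows that all vertex neighborhoods are spectral expanders for as long as the co-degrees are accurate, and this expansion in turn keeps the co-degrees accurate. The lower bound is a first moment argument that applies to any graph whose edges each lie in at least two, but not too many, triangles.
\end{abstract}
\maketitle

\section{Introduction}

The random triangle removal process begins with $K_n$. At each step it picks one of the triangles of the current graph uniformly at random and deletes its three edges. It stops after some number $\tau_0$ of steps, when the graph has become triangle-free. The deleted triangles form a partial Steiner triple system, and we are interested in the size $\binom n2-3\tau_0$ of the set $E_{\mathrm{fin}}$ of edges that they leave uncovered.

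In 1990 Bollob\'as and Erd\H{o}s predicted that $\E|E_{\mathrm{fin}}|$ is of order $n^{3/2}$. Spencer~\cite{Spencer} and R\"odl and Thoma~\cite{RT} showed that $|E_{\mathrm{fin}}|=o(n^2)$ with high probability (w.h.p.). Grable~\cite{Grable} obtained the exponent $11/6$ and outlined an improvement to $7/4$; see also~\cite{BFLnote}. The exponent $3/2$ was established by Bohman, Frieze and Lubetzky~\cite{BFL}, and Joos and K\"uhn~\cite{JK} extended their theorem to the removal of any strictly balanced hypergraph. Recently OpenAI~\cite{OpenAI} and Keevash~\cite{Keevash}, building on these analyses, proved that $|E_{\mathrm{fin}}|/n^{3/2}\to1/(2\sqrt2)$ in $L^2$.

Our purpose is to give a short proof of the theorem of Bohman, Frieze and Lubetzky. It comes with an explicit error term.

\begin{maintheorem}\label{thm:main}
Let $h=\exp(\sqrt{\log n\log\log n})$. With high probability,
\[ n^{3/2}h^{-31}\le |E_{\mathrm{fin}}|\le n^{3/2}h^{6}\,. \]
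In particular, w.h.p.\ $|E_{\mathrm{fin}}|=n^{3/2+o(1)}$ and $\tau_0=n^2/6-n^{3/2+o(1)}$.
\end{maintheorem}

We quote two general tools, the matrix version of Freedman's inequality and the Riesz--Thorin interpolation theorem. No earlier result about the process is used.

\subsection{Methods}
At edge density $p$, an edge should lie in about $D=np^2$ triangles. Let $x_{uv}$ be the relative error of this prediction at the edge $uv$. To first order, and on the time scale $\log(1/p)$, the drift of $x_{uv}$ is minus the average of $x_{uw}+x_{vw}$ over the common neighbors $w$ of $u$ and $v$. Bounding this by $2\max|x|$ lets the early errors, of order $n^{-1/2}$, grow by a factor of $p^{-2}$. Control is then lost when $n^{7/4}$ edges remain.

The average of $x_{uw}$ above is one step of the random walk on the \emph{link} of $u$, the graph induced on the neighbors of $u$. If the link is a good expander, we may replace it by the average over all the neighbors of $u$. The resulting equation amplifies errors only by a logarithmic factor. Thus expansion of the links keeps the errors at their natural size $n^{o(1)}/\sqrt D$ (\S\ref{sec:tracking}).

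Our main observation is a converse: errors of this size force the links to expand (\S\ref{sec:links}). Let $A$ be the adjacency matrix of the current graph, and add up the increments of $A/p$, restricting each one to the current neighborhood of $u$. Each row of the link has about $D$ nonzero entries, so the drift of this sum has spectral norm at most about
\[ \frac Dp\cdot\frac{n^{o(1)}}{\sqrt D}=n^{1/2+o(1)}\,, \]
whatever the value of $p$. The martingale part is of the same size. On the vertices that are still adjacent to $u$ the sum telescopes. It follows that the link is within $n^{o(1)}\sqrt D$ of a constant matrix in spectral norm, while its degrees are about $D$. The two implications sustain each other until $D=n^{o(1)}$, which gives the upper bound.

For the lower bound (\S\ref{sec:lower}), we show that a process that leaves few edges must pass through a graph containing many isolated triangles. However, a triangle that is about to become isolated has a comparable chance of being destroyed in a way that leaves one of its edges behind.

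\subsection{Comparison with earlier proofs}
To reach $n^{3/2+\varepsilon}$ edges, the proof in~\cite{BFL} follows the counts of $\exp(O(1/\varepsilon))$ rooted graphs called triangular ladders. It needs a concentration theorem for general rooted extensions, a case analysis showing that certain extensions are balanced, and a system of self-correcting estimates. The proof in~\cite{JK} uses an implicitly defined family in place of the ladders. The arguments of~\cite{Keevash,OpenAI} begin at density $n^{-1/2+\varepsilon}$, and take the subgraph counts at that density from this earlier work. Here Lemmas~\ref{lem:link} and~\ref{lem:equation} are the only probabilistic estimates behind the upper bound. We do not recover the sharp constant.

The passage from link expansion to stability is found in~\cite{Keevash,OpenAI}, for the linearized survival equations of a fixed graph. Our \S\ref{sec:stability} is a version, for a changing graph, of the argument in~\cite[\S2.5]{Keevash}. In particular, the comparison of link walks with star averages, the interpolation to $\ell^q$ and the contraction on vertex functions all appear there. What we add is Lemma~\ref{lem:link}, which obtains the expansion without subgraph counts and so allows this mechanism to run from the first step of the process. Matrix martingales have been used to control spectra in other graph problems; see, e.g.,~\cite{KS,Oliveira}.

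The lower bound takes two observations from~\cite[\S6]{BFL}: the Cauchy--Schwarz bound on the drift of the triangle count, and the fact that a triangle has an edge of co-degree one before it becomes isolated. We combine them by comparing expected one-step changes, so that no concentration inequality or family of independent events is needed. A related lower bound, with a much smaller failure probability but with hypotheses on subgraph counts, is proved in~\cite{JK}.

\section{The upper bound, assuming co-degree estimates}\label{sec:upper}

Throughout, $n$ is large and all implicit constants are absolute. We write $\avg$ for the average over a finite set, taken to be $0$ if the set is empty. Note that $h=n^{o(1)}$ and that $h$ exceeds every fixed power of $\log n$.

In \S\S\ref{sec:upper}--\ref{sec:tracking} we use a lazy form of the process. Let $G_0=K_n$. To obtain $G_{i+1}$ from $G_i$, choose one of the $\binom n3$ vertex triples uniformly, and delete its three edges if it spans a triangle of $G_i$. Skipping the idle steps recovers the original process, so the final graph has the same law. Let $(\cF_i)$ be the natural filtration, and write $\E_i=\E[\,\cdot\mid\cF_i]$. Let $N_u(i)$ be the neighborhood of $u$ in $G_i$, and for $u\ne v$ put
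\[ N_{uv}(i)=N_u(i)\cap N_v(i)\,,\qquad Y_{uv}(i)=|N_{uv}(i)|\,. \]
An edge $uv$ of $G_i$ is deleted in the next step with probability $Y_{uv}(i)/\binom n3$. Accordingly, we define the predicted density $p_i$, co-degree $D_i$ and deletion probability $\gamma_i$ by
\[ p_0=1\,,\qquad D_i=np_i^2\,,\qquad \gamma_i=D_i\Big/\binom n3\,,\qquad p_{i+1}=(1-\gamma_i)p_i\,. \]
Let $T$ be the first $i$ with $D_i\le h^{12}$. As $\gamma_i=O(n^{-2})$, we have $D_T=(1+o(1))h^{12}$, and
\begin{equation}\label{eq:time}
 \sum_{i<T}\gamma_i\le\log(1/p_T)\le\log n\,.
\end{equation}
Each summand is at least $n^{-3}$, so $T\le n^4$. Finally, set
\[ x_{uv}(i)=\frac{Y_{uv}(i)}{D_i}-1\,,\qquad \delta_i=\frac{h^3}{\sqrt{D_i}}\,. \]
The sequence $\delta_i$ is increasing, and for $i\le T$ we have
\begin{equation}\label{eq:delta}
 \delta_i\le 2h^{-3}\,,\qquad \gamma_i\le 1/D_i\le\delta_i^2\le 2/\sqrt{D_i}\,.
\end{equation}

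\begin{theorem}\label{thm:codegrees}
With high probability, for all $i\le T$, every edge $uv$ of $G_i$ satisfies $|x_{uv}(i)|\le\delta_i$ and every vertex of $G_i$ has degree $(1+O(h^{-2}))np_i$.
\end{theorem}

This theorem shows that w.h.p.
\begin{equation}\label{eq:edges}
 |E(G_T)|=(\tfrac12+o(1))n^2p_T=(\tfrac12+o(1))n^{3/2}h^6\,,
\end{equation}
which gives the upper bound in Theorem~\ref{thm:main}.

We prove Theorem~\ref{thm:codegrees} in the next two sections. Let $\tau$ be the first $i\le T$ at which some edge $uv$ of $G_i$ has $|x_{uv}(i)|>\delta_i$, with $\tau=T$ if there is no such $i$. This is a stopping time, and
\begin{equation}\label{eq:before}
 |x_{uv}(j)|\le\delta_j\quad\text{and}\quad \tfrac12D_j\le Y_{uv}(j)\le 2D_j\qquad\text{whenever $j<\tau$ and $uv\in E(G_j)$}\,.
\end{equation}

\section{From co-degrees to expanding links}\label{sec:links}

We write $\|M\|$ for the spectral norm of a matrix $M$. It does not increase on passing to a submatrix, and for symmetric $M$ it is at most the largest absolute row sum. Freedman's inequality~\cite{Freedman} was extended to matrices by Oliveira~\cite{Oliveira} and Tropp~\cite{Tropp}. The following form is obtained by applying~\cite[Theorem~1.2]{Tropp} to a martingale and to its negative.

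\begin{theorem}[matrix Freedman inequality]\label{thm:freedman}
Let $M_0,\dots,M_{i-1}$ be random real symmetric $d\times d$ matrices such that $M_j$ is $\cF_{j+1}$-measurable and $\E_jM_j=0$. Suppose that, almost surely, $\|M_j\|\le b$ for all $j$ and $\|\sum_j\E_jM_j^2\|\le v$. Then for all $s>0$,
\[ \P\Big(\Big\|\sum_{j<i}M_j\Big\|\ge s\Big)\le 2d\exp\Big(-\frac{s^2/2}{v+bs/3}\Big)\,. \]
\end{theorem}

Both of our applications go through the next lemma.

\begin{lemma}\label{lem:noise}
Fix $i\le T$, $d\le n$ and $a\in\{1,2\}$. For $j<i$ let $R_j$ be an $\cF_{j+1}$-measurable symmetric $d\times d$ matrix with nonnegative entries. Suppose that the row sums of $R_j$ are at most $2$, and those of $\E_jR_j$ are at most $8\gamma_jD_j$. Then with probability $1-e^{-\Omega(\log^2n)}$,
\[ \Big\|\sum_{j<i}\frac{R_j-\E_jR_j}{p_{j+1}^a}\Big\|\le\frac{\sqrt{D_i}\,\log^2n}{p_i^a}\,. \]
\end{lemma}

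\begin{proof}
Let $M_j=(p_i/p_{j+1})^a(R_j-\E_jR_j)$. Since $p_i\le p_{j+1}$, we have $\|M_j\|\le4$. If $\one$ is the all-ones vector, then $R_j^2\one\le2R_j\one$ entrywise, and so $\|\E_jR_j^2\|\le16\gamma_jD_j$. In the positive semidefinite order, $0\preceq\E_j(R_j-\E_jR_j)^2\preceq\E_jR_j^2$. Hence
\[ \|\E_jM_j^2\|\le(p_i/p_{j+1})^2\cdot16\gamma_jD_j=\frac{16\gamma_jD_i}{(1-\gamma_j)^2}\le17\gamma_jD_i\,. \]
By~\eqref{eq:time}, we may apply Theorem~\ref{thm:freedman} with $b=4$, $v=17D_i\log n$ and $s=\sqrt{D_i}\log^2n$.
\end{proof}

Let $L_u(i)$ be the adjacency matrix of the link $G_i[N_u(i)]$, and let $J$ denote the all-ones matrix of the same size. Note that the degree of a vertex $v$ in this link is $Y_{uv}(i)$.

\begin{lemma}\label{lem:link}
With high probability, $\|L_u(i)-p_iJ\|\le h^{-2}D_i$ for every vertex $u$ and all $i\le\tau$.
\end{lemma}

\begin{proof}
Fix $u$. Let $A_j$ be the adjacency matrix of $G_j$. For an $n\times n$ matrix $M$, let $[M]_j$ be the result of replacing by $0$ all the entries of $M$ outside $N_u(j)\times N_u(j)$. Put $R_j=[A_j-A_{j+1}]_j$ if $j<\tau$, and $R_j=0$ otherwise. A step deletes at most two edges at any vertex, so the row sums of $R_j$ are at most $2$.

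Suppose that $j<\tau$. The $(v,w)$ entry of $\E_jR_j$ is $\gamma_j(1+x_{vw}(j))$ if $vw$ is an edge of the link of $u$, and is $0$ otherwise. By~\eqref{eq:before}, each row has at most $2D_j$ nonzero entries. Thus the row sums of $\E_jR_j$ are at most $4\gamma_jD_j$, and
\begin{equation}\label{eq:drift}
 \big\|\gamma_j[A_j]_j-\E_jR_j\big\|\le2D_j\gamma_j\delta_j=2h^3\sqrt n\,\gamma_jp_j\,.
\end{equation}
For $i\le\tau$ consider the matrix
\[ S_i=\sum_{j<i}\Big[\frac{A_{j+1}}{p_{j+1}}-\frac{A_j}{p_j}\Big]_j
 =\sum_{j<i}\frac{\gamma_j[A_j]_j-\E_jR_j}{p_{j+1}}-\sum_{j<i}\frac{R_j-\E_jR_j}{p_{j+1}}\,, \]
where we used $1/p_j=(1-\gamma_j)/p_{j+1}$. By~\eqref{eq:time} and~\eqref{eq:drift}, the first sum on the right has norm at most $3h^3\sqrt n\log n$. By Lemma~\ref{lem:noise} with $a=1$ and a union bound, w.h.p.\ the second has norm at most $\sqrt n\log^2n$ for all $u$ and $i$. On this event $\|S_i\|\le4h^3\sqrt n\log n$.

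Now $N_u(i)\subseteq N_u(j)$ for all $j<i$. So on $N_u(i)\times N_u(i)$ the sum defining $S_i$ telescopes, and this submatrix of $S_i$ equals $L_u(i)/p_i-(J-\Id)$. Using~\eqref{eq:delta}, we conclude that
\[ \|L_u(i)-p_iJ\|\le p_i(\|S_i\|+1)\le5h^3\sqrt{D_i}\log n=5\delta_iD_i\log n\le h^{-2}D_i\,.\qedhere \]
\end{proof}

\section{Tracking co-degrees}\label{sec:tracking}

\subsection{Expected change}
We first show that, up to time $\tau$, the errors obey a linear equation with a small forcing term.

\begin{lemma}\label{lem:equation}
With high probability, for all $i\le\tau$ and every edge $uv$ of $G_i$,
\begin{equation}\label{eq:linear}
 x_{uv}(i)=-\sum_{j<i}\gamma_j\avg_{w\in N_{uv}(j)}\big(x_{uw}(j)+x_{vw}(j)\big)+O\Big(\frac{\log^2n}{\sqrt{D_i}}\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\neq v$. Put $R_j=Y_{uv}(j)-Y_{uv}(j+1)$ if $j<\tau$ and $uv\in E(G_j)$, and $R_j=0$ otherwise. A triangle containing $u$ or $v$ has at most two other vertices, so $0\le R_j\le2$.

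Suppose that $j<\tau$ and $uv\in E(G_j)$. A common neighbor $w$ is lost exactly when we choose one of the $Y_{uw}(j)+Y_{vw}(j)-1$ triangles containing $uw$ or $vw$. Therefore
\[ \E_jR_j=\gamma_j\sum_{w\in N_{uv}(j)}\Big(2+x_{uw}(j)+x_{vw}(j)-\frac1{D_j}\Big)\,, \]
which is at most $8\gamma_jD_j$ by~\eqref{eq:before}. As $D_{j+1}=(1-\gamma_j)^2D_j$, we get
\begin{align*}
 x_{uv}(j+1)-x_{uv}(j)&=\frac{(2\gamma_j-\gamma_j^2)Y_{uv}(j)-R_j}{D_{j+1}}\\
 &=-\frac{\gamma_j}{D_{j+1}}\sum_{w\in N_{uv}(j)}\Big(x_{uw}(j)+x_{vw}(j)-\frac1{D_j}+\gamma_j\Big)-\frac{R_j-\E_jR_j}{D_{j+1}}\\
 &=-\gamma_j\avg_{w\in N_{uv}(j)}\big(x_{uw}(j)+x_{vw}(j)\big)+O(\gamma_j\delta_j^2)-\frac{R_j-\E_jR_j}{np_{j+1}^2}\,.
\end{align*}
The last line uses~\eqref{eq:delta} and~\eqref{eq:before}, which give in particular $Y_{uv}(j)=(1+O(\delta_j))D_{j+1}$.

If $i\le\tau$ and $uv\in E(G_i)$, then this identity holds for every $j<i$, and we sum it starting from $x_{uv}(0)=-2/n$. By~\eqref{eq:time} and~\eqref{eq:delta}, the terms $O(\gamma_j\delta_j^2)$ contribute $O(\log n/\sqrt{D_i})$. By Lemma~\ref{lem:noise} with $d=1$ and $a=2$, and a union bound, w.h.p.\ the martingale terms sum to at most $\log^2n/\sqrt{D_i}$ in absolute value for all $u$, $v$ and $i$.
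\end{proof}

\subsection{Stability}\label{sec:stability}
The rest of the proof of Theorem~\ref{thm:codegrees} is deterministic. We need the following case of the Riesz--Thorin theorem~\cite[Theorem~1.1.1]{BL}. For any real matrix $M$ and $q\ge2$,
\begin{equation}\label{eq:RT}
 \|M\|_{\ell^q\to\ell^q}\le\|M\|^{2/q}\,\|M\|_{\ell^\infty\to\ell^\infty}^{1-2/q}\,,
\end{equation}
where the last norm is the largest absolute row sum. We take $q=\sqrt{\log n/\log\log n}$, so that
\[ n^{1/q}=h\qquad\text{and}\qquad h^{1/q}=\log n\,. \]

For a function $f$ on the ordered pairs of adjacent vertices of $G_j$, define
\[ \|f\|_{(j)}=\Big(\sum_u\sum_{v\in N_u(j)}|f(u,v)|^q\Big)^{1/q}\,. \]
This norm is unchanged when the two arguments of $f$ are swapped. Since edges are only deleted, $\|f\|_{(i)}\le\|f\|_{(j)}$ for $i\ge j$. We identify a function $y$ on the vertices with the function $(u,v)\mapsto y_u$. Define two averaging operators by
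\[ (W_jf)(u,v)=\avg_{w\in N_{uv}(j)}f(u,w)\,,\qquad (P_jf)(u)=\avg_{w\in N_u(j)}f(u,w)\,. \]

\begin{lemma}\label{lem:operators}
Suppose that the conclusion of Lemma~\ref{lem:link} holds. Then for all $j<\tau$ and all $f$,
\[ \|P_jf\|_{(j)}\le\|f\|_{(j)}\qquad\text{and}\qquad\|(W_j-P_j)f\|_{(j)}\le\frac2{\log^4n}\,\|f\|_{(j)}\,. \]
\end{lemma}

\begin{proof}
The first bound is Jensen's inequality. For the second, note that both operators act separately on each of the vectors $f(u,\cdot)\in\mathbb R^{N_u(j)}$, so we may fix a vertex $u$ that is not isolated. On this space $P_j$ is the orthogonal projection $P$ onto the constants. Also $W_j$ is the stochastic matrix $W=\Lambda^{-1}L_u(j)$, where $\Lambda$ is diagonal with entries $Y_{uv}(j)\ge D_j/2$. Since $WP=P$ and $J(\Id-P)=0$, we have
\[ W-P=\Lambda^{-1}\big(L_u(j)-p_jJ\big)(\Id-P)\,, \]
and so $\|W-P\|\le2h^{-2}$. The absolute row sums of $W-P$ are at most $2$. Hence~\eqref{eq:RT} gives $\|W-P\|_{\ell^q\to\ell^q}\le2h^{-4/q}=2/\log^4n$.
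\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:codegrees}}]
Assume the conclusions of Lemmas~\ref{lem:link} and~\ref{lem:equation}. For $i\le\tau$ we split the error at an edge into contributions of its two endpoints and a remainder, by defining
\[ y(i)=-\sum_{j<i}\gamma_jP_jx(j)\,,\qquad z_{uv}(i)=x_{uv}(i)-y_u(i)-y_v(i)\,. \]
Let $X=\max_{i\le\tau}\|x(i)\|_{(i)}$ and $Z=\max_{i\le\tau}\|z(i)\|_{(i)}$. We bound each of these in terms of the other.

Put $r_j=(W_j-P_j)x(j)$. By~\eqref{eq:linear}, for $i\le\tau$ and $uv\in E(G_i)$ we have
\[ z_{uv}(i)=-\sum_{j<i}\gamma_j\big(r_j(u,v)+r_j(v,u)\big)+O\Big(\frac{\log^2n}{\sqrt{D_\tau}}\Big)\,. \]
Lemma~\ref{lem:operators} gives $\|r_j\|_{(i)}\le\|r_j\|_{(j)}\le2X/\log^4n$, and the constant function $1$ has norm at most $n^{2/q}=h^2$. Together with~\eqref{eq:time}, this yields
\begin{equation}\label{eq:Z}
 Z\le\frac{4X}{\log^3n}+O\Big(\frac{h^2\log^2n}{\sqrt{D_\tau}}\Big)\,.
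\end{equation}

Next let $j<\tau$, and write $x_{uw}(j)=y_u(j)+g(u,w)$, where $g(u,w)=y_w(j)+z_{uw}(j)$. Then $\|g\|_{(j)}\le\|y(j)\|_{(j)}+Z$. At every vertex that is not isolated in $G_j$,
\[ y(j+1)=y(j)-\gamma_jP_jx(j)=(1-\gamma_j)y(j)-\gamma_jP_jg\,. \]
As $P_j$ is a contraction, it follows that
\[ \|y(j+1)\|_{(j+1)}\le\|y(j+1)\|_{(j)}\le(1-\gamma_j)\|y(j)\|_{(j)}+\gamma_j\|g\|_{(j)}\le\|y(j)\|_{(j)}+\gamma_jZ\,. \]
Since $y(0)=0$, we obtain $\|y(i)\|_{(i)}\le Z\log n$ for all $i\le\tau$. Thus $X\le Z+2Z\log n\le3Z\log n$.

Substituting~\eqref{eq:Z} into this bound gives
\[ \Big(1-\frac{12}{\log^2n}\Big)X\le O\Big(\frac{h^2\log^3n}{\sqrt{D_\tau}}\Big)=O\Big(\frac{\log^3 n}{h}\Big)\delta_\tau\,. \]
So every edge $uv$ of $G_\tau$ has $|x_{uv}(\tau)|\le X<\delta_\tau$. By the definition of $\tau$, this means that $\tau=T$ and that the co-degree estimate holds for all $i\le T$.

It remains to estimate the degrees. Let $i\le T$ and suppose that $d=|N_u(i)|>0$. Then
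\[ \Big|\avg_{v\in N_u(i)}Y_{uv}(i)-p_id\Big|=\frac1d\,\big|\one^{\mathsf T}(L_u(i)-p_iJ)\one\big|\le h^{-2}D_i\,. \]
The average is $(1+O(\delta_i))D_i$, so $d=(1+O(h^{-2}))np_i$. In particular $d>2$, so $u$ still has a neighbor in $G_{i+1}$. Induction on $i$ completes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

We now return to the process without idle steps. The lower bound uses only the number of edges of $G_T$ and crude bounds on their co-degrees.

\begin{theorem}\label{thm:lower}
Let $K\ge10$, and let $H$ be a graph with $m\ge K^4$ edges, each of which lies in at least $2$ and at most $K$ triangles. The probability that the triangle removal process started from $H$ ends with fewer than $m/K^3$ edges is $O(1/K)$.
\end{theorem}

Call an edge \emph{stranded} if it lies in no triangle. Such an edge remains stranded and survives to the end. Call a triangle \emph{isolated} if it shares no edge with another triangle. After $i$ steps from $H$ there are $m_i=m-3i$ edges. Let $Q_i$, $I_i$ and $B_i$ be the numbers of triangles, isolated triangles and stranded edges at that time, so that $I_0=B_0=0$. In this section $Y_e(i)$ and $\E_i$ refer to this process.

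Put $\ell=m/K^3\ge K$. Let $k$ be the least $i$ with $m_i\le m/K$, and note that $m_k\ge m/(2K)>\ell$. Let $\sigma$ be the first $i$ such that $B_i\ge\ell$ or $i=k$. For $i<\sigma$ we have $B_i<\ell<m_i$, so a triangle is present and the process takes another step. One step destroys at most $3K$ triangles, and therefore strands at most $9K$ edges. Hence
\begin{equation}\label{eq:stranded}
 B_i\le10\ell\le m/K^2\qquad\text{for all }i\le\sigma\,.
\end{equation}

\begin{lemma}\label{lem:isolated}
We have $\E I_\sigma\le3K\,\E B_\sigma\le3m/K$. More precisely, $\E I_\sigma\le30m/K^2$.
\end{lemma}

\begin{proof}
Consider the graph at a time $i<\sigma$. Call a triangle \emph{fragile} if it is not isolated but has an edge of co-degree $1$. Let $F$ be the number of fragile triangles. For each fragile triangle $t$, fix an edge $e_t$ of $t$ of co-degree $1$, and another triangle $t'$ that shares an edge with $t$.

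Suppose that a triangle $t$ becomes isolated in the next step. As $t$ survives, it has at most one vertex in common with the removed triangle. Some edge of $t$ therefore has neither endpoint in the removed triangle. The co-degree of this edge does not change, so it was already $1$, and $t$ was fragile. Moreover $t'$ must be destroyed, which happens for at most $3K$ choices of the removed triangle. Thus $\E_i[I_{i+1}-I_i]\le3KF/Q_i$.

On the other hand, if $t$ is fragile and $t'$ itself is removed, then $e_t$ becomes stranded. The edges $e_t$ are distinct, so $\E_i[B_{i+1}-B_i]\ge F/Q_i$. Summing both inequalities over $i<\sigma$ and taking expectations gives $\E I_\sigma\le3K\,\E B_\sigma$. By~\eqref{eq:stranded}, this is at most $30K\ell=30m/K^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
If fewer than $\ell$ edges survive then $\sigma=k$, so it suffices to bound $\P(\sigma=k)$. Summing over the current edges, let
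\[ U_i=\sum_e\big(Y_e(i)-1\big)=3Q_i-m_i\,. \]
Removing a triangle with edges $e,f,g$ destroys $Y_e+Y_f+Y_g-2$ triangles. So for $i<\sigma$, by Cauchy--Schwarz,
\[ \E_i[Q_{i+1}-Q_i]=2-\frac1{Q_i}\sum_eY_e(i)^2\le2-\frac{9Q_i}{m_i}\,. \]
As $m_{i+1}=m_i-3$, this says that $\E_iU_{i+1}\le(1-9/m_i)U_i$.

Let $a_i=\E\big[(U_i+10\ell)\one_{\{i\le\sigma\}}\big]$. The variable inside this expectation is nonnegative, by~\eqref{eq:stranded} and $U_i\ge-B_i$. Hence for $i<k$,
\[ a_{i+1}\le\E\Big[\Big(\Big(1-\frac9{m_i}\Big)(U_i+10\ell)+\frac{90\ell}{m_i}\Big)\one_{\{i<\sigma\}}\Big]\le\Big(1-\frac9{m_i}\Big)a_i+\frac{90\ell}{m_i}\,, \]
that is, $a_{i+1}-10\ell\le(1-9/m_i)(a_i-10\ell)$. Since $0\le1-9/m_i\le(m_{i+1}/m_i)^3$ and $0\le U_0\le Km$, we get
\begin{equation}\label{eq:excess}
 a_k\le10\ell+Km\,(m_k/m)^3\le2m/K^2\,.
\end{equation}

Suppose that $\sigma=k$. A triangle that is not isolated has an edge of co-degree at least $2$. The number of such triangles at time $k$ is therefore at most
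\[ \sum_{e:\,Y_e(k)\ge2}Y_e(k)\le2\sum_{e:\,Y_e(k)\ge1}\big(Y_e(k)-1\big)=2(U_k+B_k)\le2(U_k+10\ell)\,. \]
Every edge is stranded or lies in a triangle, so $m_k\le10\ell+3I_\sigma+6(U_k+10\ell)$. Taking expectations over the event $\{\sigma=k\}$, and using Lemma~\ref{lem:isolated} and~\eqref{eq:excess}, we find that
\[ \frac m{2K}\,\P(\sigma=k)\le10\ell+3\,\E I_\sigma+6a_k\le\frac{(1+90+12)m}{K^2}\,. \]
Thus $\P(\sigma=k)\le206/K$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The upper bound was derived in \S\ref{sec:upper}. For the lower bound, Theorem~\ref{thm:codegrees} and~\eqref{eq:edges} show that w.h.p.\ $H=G_T$ satisfies the hypotheses of Theorem~\ref{thm:lower} with $K=2h^{12}$ and $m=(\frac12+o(1))n^{3/2}h^6$. Given $G_T$, the later removals form the triangle removal process started from $G_T$. Hence w.h.p.
\[ |E_{\mathrm{fin}}|\ge m/K^3=(\tfrac1{16}+o(1))n^{3/2}h^{-30}\ge n^{3/2}h^{-31}\,. \]
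The statement about $\tau_0$ follows from $3\tau_0=\binom n2-|E_{\mathrm{fin}}|$.
\end{proof}

\end{document}
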